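# A short proof of the limit shape theorem for random shifted staircase tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linusson, Potka and Sulzgruber proved that a uniformly random shifted standard Young tableau of staircase shape converges uniformly to an explicit surface, with a rate of convergence away from the boundary. We give a short, self-contained proof based on a contracting coupling, an integration by parts and the Legendre equation. It gives the error bound $O(\sqrt{\log n/n})$ in all cells simultaneously, including those on the boundary. The exponent $1/2$ in this uniform bound is optimal.

## 1. Introduction

Let $n\ge2$, $m=n-1$ and $N=\binom n2$. The *shifted staircase* is $S=\{(i,j):1\le i\le j\le m\}$. A *tableau* is a bijection $T:S\to\{1,\dots,N\}$ that increases along rows and columns. Choose $T$ uniformly at random and put

$$e(i,j)=\Big|\frac{T(i,j)}N-L\Big(\frac in,\frac jn\Big)\Big|,\qquad E_n=\max_{(i,j)\in S}e(i,j),$$

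where $L$ is the Pittel–Romik surface, recalled in Section 2.

### Previous results

**Theorem A** (Linusson, Potka and Sulzgruber [LPS, Theorem 3.8]).

1. *For every $\varepsilon>0$, $\mathbb P(E_n>\varepsilon)\to0$ as $n\to\infty$.*
2. *Let $0<p<1/2$, $0<q<p/2$ and $2p+q<1$. With probability tending to $1$, we have $e(i,j)\le n^{-p}$ in all cells with $\min\{ij,(n-i)(n-j)\}>n^{2-q}$.*

The proof in [LPS] is the only proof of the full statement that I know of. It uses a hook-length identity to reduce to the analysis of square tableaux by Pittel and Romik [PR]. That analysis comprises a large deviation estimate, a variational problem solved by inverting a finite Hilbert transform, and stability estimates for the minimiser. Part 1 then needs a separate argument for the boundary.

Two other approaches give related but weaker statements.

- Matsumoto and Śniady [MS] treat general shifted shapes using spin characters. They obtain convergence of level curves, which, as they note, recovers only part of Theorem A.
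- Marchal [Ma] identifies the diagonals of continuous *rectangular* tableaux with Jacobi ensembles (see also [FFN]). He deduces the limit shape along a single diagonal from known random matrix results.

### What is new

**Theorem 1.** *Let $\eta_n=\sqrt{(4+\log n)/n}$. For all $n\ge2$ and $\varepsilon>0$,*

$$\mathbb P(E_n>\varepsilon+\eta_n)\le 3n^2e^{-n\varepsilon^2/50}.$$

Taking $\varepsilon=n^{-p}/2$ gives $\mathbb P(E_n>n^{-p})\to0$ for every $0<p<1/2$. This implies both parts of Theorem A and removes the restriction on the cells in part 2. Section 7 shows that no exponent larger than $1/2$ is possible.

The main contribution is the proof. It needs no hook formula, large deviation principle, calculus of variations or boundary argument. From [LPS] and [PR] it takes only the definition of $L$. Apart from textbook calculus and linear algebra, its only outside input is Hoeffding's inequality [Ho]: if $B$ is binomial with $N$ trials, then $\mathbb P(\pm(B-\mathbb EB)\ge N\delta)\le e^{-2N\delta^2}$ for each sign and every $\delta>0$.

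The proof consists of three lemmas.

1. In a continuous tableau, each diagonal arises from the previous one by a random map that does not expand the sup norm. We may therefore replace the main diagonal by a nearby random vector, chosen so that all later diagonals have explicit densities.
2. An integration by parts shows that these densities concentrate at the zeros of the derivatives of a Legendre polynomial.
3. The Legendre differential equation locates those zeros.

Several ingredients are classical. Continuous tableaux are points of Stanley's order polytope [St]. Parts (a) and (c) of Lemma 2 are cases of the Dixon–Anderson integral [Di, An], and diagonal-by-diagonal sampling appears in [Ba, Ma]. Lemma 4 combines Stieltjes' electrostatic argument [Sz, §6.7] with the Prüfer angle [Pr]. Convexity is a standard source of concentration for log-gases (see e.g. [BEY]). Dette and Nagel [DN] approximated Jacobi ensembles by zeros of Jacobi polynomials using a tridiagonal matrix model, with exponent $1/4$. Lemma 3 obtains the exponent $1/2$ needed here directly.

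## 2. The surface

In [PR, LPS], $L(x,y)=\alpha$ means that $\frac{x+y}{\sqrt2}=g_\alpha\big(\frac{x-y}{\sqrt2}\big)$. For $0<\alpha<1/2$ and $u^2\le2\alpha(1-\alpha)$,

$$g_\alpha(u)=\frac{2u}\pi\arctan\frac{(1-2\alpha)u}{\sqrt{2\alpha(1-\alpha)-u^2}}+\frac{\sqrt2}\pi\arctan\frac{\sqrt{2(2\alpha(1-\alpha)-u^2)}}{1-2\alpha},$$

and one sets $g_{1-\alpha}=\sqrt2-g_\alpha$ and $g_{1/2}=\sqrt2/2$.

Let $0<x\le y<1$. Put $s=y-x$, $r=\sqrt{1-s^2}$, $t=2\alpha-1$ and $Q=\sqrt{r^2-t^2}$. In all three cases the defining equation becomes

$$x=\frac{1-s}2+\frac1\pi\Big(\arctan\frac tQ-s\arctan\frac{st}Q\Big).$$

The right side runs from $0$ to $1-s$ as $t$ runs from $-r$ to $r$. The two arctangents have $t$-derivatives $1/Q$ and $s/((1-t^2)Q)$. So if we define

$$\rho_s(t)=\frac{\sqrt{(1-s^2-t^2)_+}}{\pi(1-t^2)}\qquad(0\le s\le1,\ -1<t<1),$$

then $|2L(x,y)-1|<r$ and

$$\int_{-1}^1\rho_s=1-s,\qquad \int_{-1}^{2L(x,y)-1}\rho_{y-x}=x.\tag{1}$$

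This is all we use about $L$.

## 3. A contracting random map

For $x=(x_1<\dots<x_k)$ let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Write $y\prec x$ if $x_1<y_1<x_2<\dots<y_{k-1}<x_k$. Throughout, $\|\cdot\|$ is the sup norm.

Let $k\ge2$, and let $w$ lie in the simplex $\{w\in\mathbb R^k:w_i>0,\ \sum w_i=1\}$. The function $\sum_iw_i/(t-x_i)$ decreases from $+\infty$ to $-\infty$ on each interval $(x_j,x_{j+1})$. Its zeros therefore form a vector $R_w(x)\prec x$. For equal weights these are the zeros of the derivative of $\prod(t-x_i)$.

**Lemma 2.** *Let $w$ be uniform on the simplex.*

*(a) For fixed $x$, the vector $R_w(x)$ has density $(k-1)!\,\Delta(y)/\Delta(x)$ on $\{y:y\prec x\}$.*

*(b) For all $w,x,x'$ we have $\|R_w(x)-R_w(x')\|\le\|x-x'\|$.*

*(c) Let $a\ge0$. Suppose $x$ is independent of $w$ and has density proportional to $\Delta(x)^2\prod(1-x_i^2)^a$ on increasing vectors in $(-1,1)^k$. Then $R_w(x)$ has density proportional to $\Delta(y)^2\prod(1-y_j^2)^{a+1}$ on increasing vectors in $(-1,1)^{k-1}$.*

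*Proof.* For $C^1$ functions $f_1,\dots,f_{k-1}$, integrating row by row gives

$$\int_{y\prec x}\det[f_j'(y_i)]\,dy=\det[f_j(x_{i+1})-f_j(x_i)]=\det\big[1,f_1(x_i),\dots,f_{k-1}(x_i)\big]_{i=1}^k.\tag{2}$$

(a) The entries of $y=R_w(x)$ are the roots of $q(t)=\sum_iw_i\prod_{l\ne i}(t-x_l)$. By Lagrange interpolation, $w\mapsto q$ is an affine bijection from the hyperplane $\sum w_i=1$ onto the monic polynomials of degree $k-1$. Its inverse is $w_i=q(x_i)/\prod_{l\ne i}(x_i-x_l)$. These numbers are positive whenever the roots of $q$ satisfy $y\prec x$, so every $y\prec x$ occurs.

Since the map is affine, the coefficient vector of $q$ is uniformly distributed on its range. The map from roots to coefficients has Jacobian $\pm\Delta(y)$. Hence the density of $y$ is proportional to $\Delta(y)$, and (2) with $f_j=t^j$ gives the constant.

(b) Let $y=R_w(x)$ and $y'=R_w(x')$, and suppose that $y_j-y_j'>\|x-x'\|$ for some $j$. Then $y_j-x_i>y_j'-x_i'$ for every $i$. Both sides are positive for $i\le j$, and both are negative for $i>j$. Therefore

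$$0=\sum_i\frac{w_i}{y_j-x_i}<\sum_i\frac{w_i}{y_j'-x_i'}=0,$$

a contradiction. The same argument applies with $x$ and $x'$ exchanged.

(c) By (a), the density of $R_w(x)$ at $y$ is proportional to

$$\Delta(y)\int_{x\prec(-1,y,1)}\Delta(x)\prod_i(1-x_i^2)^a\,dx.$$

Apply (2) to the $k+1$ points $(-1,y,1)$ and the $k$ functions

$$f_1(t)=\int_{-1}^t(1-\tau^2)^a\,d\tau,\qquad f_j(t)=t^{j-2}(1-t^2)^{a+1}\quad(2\le j\le k).$$

Each $f_j'$ is $(1-t^2)^a$ times a polynomial of degree exactly $j-1$. So the left side of (2) is a nonzero constant times our integral. On the right side, $f_2,\dots,f_k$ vanish at $\pm1$. Expanding along the first and last rows gives $\pm f_1(1)\,\Delta(y)\prod(1-y_j^2)^{a+1}$. ∎

## 4. Concentration

For $0\le d<m$ put $k=m-d$. On increasing vectors in $(-1,1)^k$ define

$$W_d(x)=\Delta(x)\prod_i(1-x_i^2)^{(d+1)/2}.$$

This function is positive and vanishes on the boundary, so it has an interior maximiser. Fix one and call it $z^d$. For $\beta\in\{1,2\}$ let $\mu_{\beta,d}$ be the law with density proportional to $W_d(x)^\beta\prod(1-x_i^2)^{-1/2}$. We will need the cases

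$$\mu_{1,0}\propto\Delta(x)\,dx,\qquad \mu_{2,d}\propto\Delta(x)^2\prod_i(1-x_i^2)^{d+1/2}\,dx.\tag{3}$$

**Lemma 3.** *If $x$ has law $\mu_{\beta,d}$, then $\mathbb P(\|x-z^d\|>\delta)\le\sqrt2\,k\,e^{-n\delta^2/8}$ for all $\delta>0$.*

*Proof.* Write $x_i=-\cos\theta_i$ and $z^d_i=-\cos\zeta_i$ with angles in $(0,\pi)$, and put $u=\theta-\zeta$. Then $\|x-z^d\|\le\|u\|$. Since $x_j-x_i=2\sin\frac{\theta_j+\theta_i}2\sin\frac{\theta_j-\theta_i}2$, the density of $\theta$ on $\{0<\theta_1<\dots<\theta_k<\pi\}$ is proportional to $F^\beta$, where

$$F(\theta)=\prod_\ell\sin\ell(\theta).$$

Here $\ell$ runs over the linear forms $(\theta_j\pm\theta_i)/2$ with $i<j$, together with $d+1$ copies of each form $\theta_i$. All of these take values in $(0,\pi)$ on the domain. As $\zeta$ maximises $F$, we have $\sum_\ell\ell(v)\cot\ell(\zeta)=0$ for every vector $v$.

Fix an integer $\nu\ge1$ and let $v_i=u_i^{2\nu-1}$. The function $F^\beta$ is smooth and vanishes on the boundary, so $\int\operatorname{div}(F^\beta v)\,d\theta=0$. Together with the previous identity, this gives

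$$(2\nu-1)\,\mathbb E\sum_iu_i^{2\nu-2}=\beta\,\mathbb E\sum_\ell\ell(v)\big(\cot\ell(\zeta)-\cot\ell(\theta)\big).$$

Since $-\cot'\ge1$, the last bracket equals $c_\ell\,\ell(u)$ with $c_\ell\ge1$. Since $t\mapsto t^{2\nu-1}$ is odd and increasing, $\ell(u)\ell(v)\ge0$ for every $\ell$. The sum on the right is therefore at least

$$\sum_\ell\ell(u)\ell(v)=\sum_{i<j}\frac{u_iv_i+u_jv_j}2+(d+1)\sum_iu_iv_i=\frac{n+d}2\sum_iu_i^{2\nu}.$$

Thus $M_\nu=\mathbb E\sum_iu_i^{2\nu}$ satisfies $M_\nu\le\frac2n(2\nu-1)M_{\nu-1}$, with $M_0=k$. By induction $M_\nu\le k\,\mathbb EG^{2\nu}$, where $G$ is a centred Gaussian of variance $2/n$. Summing the exponential series gives

$$\mathbb E\sum_ie^{nu_i^2/8}\le k\,\mathbb Ee^{nG^2/8}=\sqrt2\,k.$$

Markov's inequality finishes the proof. ∎

## 5. Locating the maximiser

**Lemma 4.** *For $0\le d<m$ and $1\le i\le m-d$,*

$$\Big|\frac{1+z^d_i}2-L\Big(\frac in,\frac{i+d}n\Big)\Big|\le\eta_n.$$

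*Proof.* Write $z=z^d$, $k=m-d$, $s=d/n$, $r=\sqrt{1-s^2}$, $h(t)=1-t^2$ and $P(t)=\prod_i(t-z_i)$.

**The differential equation.** Since $z$ is a critical point of $\log W_d$,

$$\frac{P''(z_i)}{2P'(z_i)}=\sum_{j\ne i}\frac1{z_i-z_j}=\frac{(d+1)z_i}{1-z_i^2}.$$

So the polynomial $hP''-2(d+1)tP'$, which has degree $k$, vanishes at every $z_i$. Comparing leading coefficients shows that it equals $(d^2+d-mn)P$. (This is the equation of the $d$-th derivative of the $m$-th Legendre polynomial.) In terms of $\psi=h^{d/2}P$ and $D=h\frac{d}{dt}$, it reads

$$D^2\psi=-(mnh-d^2)\,\psi.\tag{4}$$

All $z_i$ lie in $[-r,r]$. This is clear for $d=0$. For $d\ge1$, the function $\psi$ vanishes at $z_k$ and at $1$, and has a positive maximum between them. At that point $D^2\psi\le0$, so (4) gives $h\ge d^2/(mn)\ge s^2$. Hence $z_k<r$, and likewise $z_1>-r$.

**Counting zeros.** Compare the two functions

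$$\sigma:=m\rho_{(d+1)/m}=\frac{\sqrt{(m^2h-(d+1)^2)_+}}{\pi h}\ \le\ \frac{\sqrt{(n^2h-d^2)_+}}{\pi h}=n\rho_s.$$

By (1), their integrals are $k-1$ and $k+1$. The function $\sigma$ vanishes outside the closed interval $J=\{t:m^2h(t)\ge(d+1)^2\}\subset(-1,1)$. On $J$, the function $\kappa=\sqrt{mnh-d^2}$ is unimodal with values in $[1,n]$. Hence $\int_J|\kappa'|/(2\kappa)\le\log n$.

The zeros of $P$ are simple, so the vector $(D\psi,\kappa\psi)$ does not vanish on $J$. Let $\varphi$ be its polar angle, chosen continuously. Then $P(t)=0$ whenever $\varphi(t)\in\pi\mathbb Z$. By (4),

$$\varphi'=\frac1h\cdot\frac{D\psi\cdot D(\kappa\psi)-\kappa\psi\,D^2\psi}{(D\psi)^2+\kappa^2\psi^2}=\frac\kappa h+\frac{\kappa'}\kappa\sin\varphi\cos\varphi\ \ge\ \pi\sigma-\frac{|\kappa'|}{2\kappa}.$$

Let $I\subseteq(-1,1)$ be an open interval. Integrating over $I\cap J$ and using the intermediate value theorem, we get

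$$\#\{j:z_j\in I\}\ \ge\ \int_I\sigma-1-\frac{\log n}\pi\ \ge\ n\int_I\rho_s-3-\frac{\log n}\pi.$$

Apply this to $(-1,z_i)$ and $(z_i,1)$, which contain $i-1$ and $k-i$ zeros respectively. Since $n\int_{-1}^1\rho_s=k+1$, the two inequalities give

$$\Big|n\int_{-1}^{z_i}\rho_s-i\Big|\le2+\frac{\log n}\pi.\tag{5}$$

**From counts to positions.** Put $\xi=2L(i/n,(i+d)/n)-1$. Then $\xi\in[-r,r]$, and $n\int_{-1}^\xi\rho_s=i$ by (1). For $-r\le a\le b\le r$,

$$\int_a^b\rho_s\ge\frac1\pi\int_a^b\sqrt{(t-a)(b-t)}\,dt=\frac{(b-a)^2}8.$$

Hence (5) gives $(z_i-\xi)^2\le\frac8n\big(2+\frac{\log n}\pi\big)\le4\eta_n^2$. ∎

## 6. Proof of Theorem 1

Take independent random vectors $X^0\sim\mu_{1,0}$, $Y^0\sim\mu_{2,0}$ and $w^0,\dots,w^{m-2}$, where $w^d$ is uniform on the simplex in $\mathbb R^{m-d}$. Using the *same* weights in both sequences, set

$$X^{d+1}=R_{w^d}(X^d),\qquad Y^{d+1}=R_{w^d}(Y^d).$$

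**The sequence $X$ gives a uniform tableau.** By (3) and Lemma 2(a), the joint density of $X^0\succ X^1\succ\dots\succ X^{m-1}$ telescopes to a constant. Put $U(i,i+d)=(1+X^d_i)/2$. The interlacing conditions say exactly that $U(i,j)<U(i,j+1)<U(i+1,j+1)$. So $U$ is uniform among the arrays $S\to(0,1)$ that increase along rows and columns.

Up to a null set, these arrays form a disjoint union of simplices, one for each tableau. Each simplex is obtained from $\{0<a_1<\dots<a_N<1\}$ by permuting coordinates. Hence the ranks of the entries of $U$ form a uniform tableau $T$. Moreover, the sorted entries $U_{(1)}<\dots<U_{(N)}$ are distributed as the order statistics of $N$ independent uniform variables.

The number of entries below any given level is therefore binomial, and Hoeffding's inequality gives $\mathbb P(|U_{(l)}-l/N|>\delta)\le2e^{-2N\delta^2}$. Thus

$$\mathbb P\big(\|T/N-U\|>\delta\big)\le2Ne^{-2N\delta^2}\le n^2e^{-n\delta^2/8}.\tag{6}$$

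**The sequence $Y$ locates it.** By (3) and Lemma 2(c), $Y^d$ has law $\mu_{2,d}$ for every $d$. By Lemma 2(b), $\|X^d-Y^d\|\le\|X^0-Y^0\|$. Therefore

$$\|X^d-z^d\|\le\|X^0-z^0\|+\|Y^0-z^0\|+\|Y^d-z^d\|.$$

Apply Lemma 3 to the $n$ vectors $X^0,Y^0,\dots,Y^{m-1}$. Outside an event of probability at most $\sqrt2\,n^2e^{-n\delta^2/8}$, we get $\|X^d-z^d\|\le3\delta$ for every $d$.

Now combine this with (6) and Lemma 4. With probability at least $1-3n^2e^{-n\delta^2/8}$,

$$E_n\le\delta+\tfrac32\delta+\eta_n.$$

Taking $\delta=2\varepsilon/5$ proves Theorem 1, and with it Theorem A. ∎

## 7. The exponent is optimal

This section is not needed for Theorem A.

**Proposition 5.** $\displaystyle\liminf_{n\to\infty}\mathbb P\Big(E_n>\frac1{20\sqrt n}\Big)\ge\frac12$.

*Proof.* The two neighbours $(1,m-1)$ and $(2,m)$ of the corner $(1,m)$ lie on the diagonal with $s=1-3/n$. For large $n$,

$$\rho_s\le\frac{\sqrt{1-s^2}}{\pi s^2}\le\frac{\sqrt{6/n}}{\pi s^2}\le\frac1{\sqrt n}.$$

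By (1), the values of $L$ at these two cells differ by at least $1/(2\sqrt n)$.

Given all other entries, $U(1,m)$ is uniform between its two neighbours. If both neighbours are within $1/(12\sqrt n)$ of their values of $L$, this interval has length at least $1/(3\sqrt n)$. The conditional probability that the corner is also within $1/(12\sqrt n)$ of its value of $L$ is then at most $1/2$.

So with probability at least $1/2$, some entry of $U$ differs from its value of $L$ by more than $1/(12\sqrt n)$. By the first inequality in (6), $\|T/N-U\|\le1/(30\sqrt n)$ with probability tending to $1$. The claim follows because $\frac1{12}-\frac1{30}=\frac1{20}$. ∎
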